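\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\PGSp}{\operatorname{PGSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
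\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbf{K}}

\title[Unipotent periods of generic cusp forms]{Unipotent periods of generic cusp forms on $\GSp(2n)$ and $\GSO(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a globally generic cuspidal representation of $\GL_n$, $\GSp_{2n}$ or the split group $\GSO_{2n}$ over a number field. We show that the period of $\pi$ against any character of any unipotent subgroup is non-zero, unless it factors through a constant term. This is the global form, for these groups, of a conjecture of Liu and Prasad. In particular, $\pi$ has a non-zero Fourier coefficient for every rational nilpotent orbit. For $\SO_{2n+1}$, we show that the same assertion is equivalent to the existence of a non-zero Bessel period for each quadratic extension.
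\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a number field with ring of adeles $\A$, and fix a non-trivial character $\psi$ of $F\backslash\A$. All algebraic groups and subgroups will be defined over $F$, and we write $[H]=H(F)\backslash H(\A)$. Suppose that $N$ is a unipotent subgroup of a split reductive group $G$. By a \emph{character} of its Lie algebra $\fn$ we mean an $F$-linear form $\eta$ vanishing on $[\fn,\fn]$. It defines a character $\psi_\eta(\exp X)=\psi(\eta(X))$ of $[N]$, and all characters of $[N]$ are obtained in this way. To an automorphic form $f$ on $G$ one attaches the period
\[
 f^{N,\eta}(g)=\int_{[N]} f(ng)\,\overline{\psi_\eta(n)}\,dn .
\]
For a space $V$ of such functions, we set $V^{N,\eta}=\{f^{N,\eta}: f\in V\}$. A cuspidal representation $\pi$, always realized on its space of smooth cusp forms, is \emph{globally generic} if $\pi^{U,\eta}\neq0$ for a maximal unipotent subgroup $U$ and a generic character $\eta$, that is, one which is non-zero on each simple root space. By Piatetski-Shapiro \cite{PS} and Shalika \cite{S}, this is automatic for $\GL_n$.\\

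Which of the other periods of a generic $\pi$ are non-zero? There is one evident obstruction. Write $U_P$ for the unipotent radical of a parabolic subgroup $P$, and call a linear form $\xi\in\fn^*$ \textbf{obstructed} in $G$ if
\[
 \fu_P\subset\fn \quad\text{and}\quad \xi|_{\fu_P}=0
\]
for some proper parabolic subgroup $P$ of $G$. The period against an obstructed character vanishes on all cusp forms.

Over finite and non-archimedean local fields of zero or large characteristic, Liu and Prasad \cite[Conjecture 1.1]{LP} have conjectured that, up to the action of the adjoint group, a twisted Jacquet module of a generic representation vanishes only when an ordinary Jacquet module forces it to in this way. They prove this for $\GL_n$ and for the Steinberg representation. The global question does not reduce to the local one, since a period may vanish although all the local functionals exist. The purpose of this paper is to answer it for the split groups of types $A$, $C$ and $D$ listed below.
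\vskip 10pt

\noindent{\bf \underline{Main Theorem}}\\
\noindent Let $G$ be $\GL_n$, $\GSp_{2n}$ or the split group $\GSO_{2n}$, with $n\geq2$, and let $\pi$ be a globally generic cuspidal representation of $G(\A)$.
\vskip 5pt

\noindent (i) For every unipotent subgroup $N\subset G$ and every character $\eta$ of $\fn$,
\[
 \pi^{N,\eta}\neq 0 \iff \text{$\eta$ is unobstructed.}
\]

\noindent (ii) Let $U$ be a maximal unipotent subgroup. An irreducible summand of $L^2([U])$ is orthogonal to $\pi|_{[U]}$ if and only if $U_P(\A)$ acts trivially on it for some proper parabolic subgroup $P\supset U$.
\vskip 5pt

\noindent (iii) The Fourier coefficient of $\pi$ attached to each nilpotent $G(F)$-orbit in $\fg$ is non-zero.
\vskip 5pt

\noindent (iv) If $G=\GSp_{2n}$, then for every non-zero symmetric $n\times n$ matrix $T$ over $F$, the $T$-th Fourier coefficient of $\pi$ along the Siegel parabolic is non-zero.
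\vskip 10pt

Earlier work on the global question has concentrated on the coefficients in (iii), and especially on the maximal orbits which support them; see for example \cite{JLS, GGS2}. The closest results are those of Gomez, Gourevitch and Sahi \cite{GGS1, GGS2}, who compare the models and coefficients attached to different orbits. Their method applies to all orbits of $\GL_n$, and we make no claim of novelty for (iii) in that case. As they point out in the introduction to \cite{GGS1}, it does not allow one to descend to a smaller distinguished orbit in other groups. Note also that the Main Theorem prescribes the rational orbit. In (iv), for instance, $T$ may be anisotropic and may have any discriminant.\\

We now describe the proof. Using the orbit method, in the adelic form due to Moore \cite{M}, we attach to $\pi$ a subset $\Sigma_U(\pi)$ of $\fu^*$ which governs all unipotent periods at once. The theorem amounts to the equality
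\[
 \Sigma_U(\pi)=\{\xi\in\fu^*:\ \text{$\xi$ is unobstructed}\}.
\]
We examine $\xi$ one row at a time. As long as the row is given by an isotropic vector, we pass to a smaller group by an induction modelled on that of \cite{PS, S}. Otherwise, we are led to a Bessel or Fourier--Jacobi coefficient of $\pi$, as in the descent theory of Ginzburg, Rallis and Soudry \cite{GRS}. This is a space of rapidly decreasing functions on an orthogonal or metaplectic group, and the genericity of $\pi$ shows that its constant term along a Borel subgroup is non-zero. The key point, Proposition \ref{P:constant}, is that \emph{no} unipotent period can vanish on such a space. It is this step which frees us from any condition on rational orbits.\\

In Section \ref{S:odd} we apply the same argument to $\SO_{2n+1}$. There we do not obtain (i) unconditionally. We prove that it is equivalent to the non-vanishing of a Bessel period for each quadratic extension of $F$, which is a problem about central $L$-values. Non-split and exceptional groups are not treated.

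\section{\bf The Unipotent Spectrum}\label{S:spectrum}

In this section $G$ is a reductive group. By a \emph{function space} we mean a space $V$ of continuous functions on $G(\A)$ which is stable under right translation. When $G$ is symplectic we also allow the metaplectic double cover, which splits canonically over $G(F)$ and over unipotent subgroups. We say that $V$ is \emph{$H$-automorphic} if its elements are left $H(F)$-invariant.

Let $N\subset G$ be unipotent and let $\xi\in\fn^*$. A \emph{polarization} of $\xi$ is a subalgebra $\fm\subset\fn$ which is a maximal isotropic subspace for the form $B_\xi(X,Y)=\xi([X,Y])$. Polarizations exist over $F$, and $\xi$ restricts to a character of $\fm$. The group $M=\exp\fm$ contains the stabilizer of $\xi$, and $M(F)\xi=\xi+\fm^\perp$; see \cite{K}. We quote the following theorem of Moore \cite{M}, which is stated there over $\Q$ and holds over $F$ by restriction of scalars.

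\begin{Thm}
The unitary representation $\tau_\xi=\Ind_{M(\A)}^{N(\A)}\psi_\xi$ is irreducible, and its class does not depend on $\fm$. One has $\tau_\xi\cong\tau_{\xi'}$ if and only if $\xi'\in N(F)\xi$, and
\[
 L^2([N])\cong\widehat{\bigoplus}_{\xi\in\fn^*/N(F)}\ \tau_\xi .
\]
\end{Thm}

For an $N$-automorphic function space $V$, we define
\[
 \Sigma_N(V)=\{\xi\in\fn^*:\ \text{$V|_{[N]}$ is not orthogonal to $\tau_\xi$}\}.
\]
The next three lemmas are the rules for computing with this set. They take the place of the exchange of roots in \cite{GRS, GGS1}.

\begin{Lem}\label{L:polar}
If $\fm$ is any polarization of $\xi$, then $\xi\in\Sigma_N(V)$ if and only if $V^{M,\xi}\neq0$. In particular, a character $\eta$ of $\fn$ lies in $\Sigma_N(V)$ if and only if $V^{N,\eta}\neq0$.
\end{Lem}

\begin{proof}
For $h\in\tau_\xi$ continuous and compactly supported modulo $M(\A)$, put
\[
 \theta_h(n)=\sum_{\gamma\in M(F)\backslash N(F)}h(\gamma n).
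\]
For continuous $f$ on $[N]$, unfolding gives
\begin{equation}\label{E:unfold}
 \langle f,\theta_h\rangle=\int_{M(\A)\backslash N(\A)}f^{M,\xi}(n)\,\overline{h(n)}\,dn .
\end{equation}
The double coset $M(F)\gamma M(F)$ contributes to $\theta_h^{M,\xi}$ only if $\xi$ and $\gamma^{-1}\xi$ agree on $\fm\cap\gamma^{-1}\fm\gamma$. In that case the affine spaces $M(F)\xi$ and $\gamma^{-1}M(F)\xi$ meet, so that $\gamma\in M(F)$. Hence $\theta_h^{M,\xi}=h$. By (\ref{E:unfold}), the map $h\mapsto\theta_h$ is then isometric, and by multiplicity one its image is dense in the summand $\tau_\xi$. The lemma follows from (\ref{E:unfold}), since $V$ is stable under right translation.
\end{proof}

\begin{Lem}\label{L:restrict}
For a subgroup $N'\subset N$, the set $\Sigma_{N'}(V)$ is the image of $\Sigma_N(V)$ under the restriction map $\fn^*\to\fn'^*$.
\end{Lem}

\begin{proof}
We may assume that $\fn'$ is an ideal of codimension one. Fix $\xi'\in\fn'^*$. As $[\fn,\fn]\subset\fn'$, all extensions $\xi$ of $\xi'$ have the same form $B_\xi$. Let $\mathfrak r$ be its radical.

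If $\mathfrak r\subset\fn'$, then a polarization of $\xi'$ is a polarization of each $\xi$, and we conclude by Lemma \ref{L:polar}.

If $\mathfrak r\not\subset\fn'$, let $\fm$ be a common polarization of the extensions $\xi$. It contains $\mathfrak r$, so $\fm'=\fm\cap\fn'$ has codimension one in $\fm$ and is a polarization of $\xi'$. Fourier analysis on $[M/M']\cong F\backslash\A$ shows that $V^{M',\xi'}\ne0$ if and only if $V^{M,\xi}\neq0$ for some extension $\xi$.
\end{proof}

\begin{Lem}\label{L:stages}
Let $N=N'\ltimes A$, let $\eta$ be a character of $\fa$, and let $N'_\eta$ be its stabilizer in $N'$. For $\xi\in\fn^*$ with $\xi|_\fa=\eta$,
\[
 \xi\in\Sigma_N(V)\iff \xi|_{\fn'_\eta}\in\Sigma_{N'_\eta}(V^{A,\eta}).
\]
\end{Lem}

\begin{proof}
The orthogonal of $\fa$ for $B_\xi$ is $\fn'_\eta+\fa$. So if $\fm$ is a polarization of $\xi|_{\fn'_\eta}$, then $\fm+\fa$ is a polarization of $\xi$. Now $V^{MA,\xi}=(V^{A,\eta})^{M,\xi}$.
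\end{proof}
\vskip 5pt

Let $L\subset G$ be a split reductive subgroup, and let $R\subset L$ be a connected subgroup containing a maximal unipotent subgroup $U$ of $L$. We call an $R$-automorphic function space $V$ \textbf{full for $(L,R)$} if, for every unipotent $N\subset R$, the set $\Sigma_N(V)$ contains all $\xi\in\fn^*$ which are unobstructed in $L$.

This property is compatible with conjugation. For $\gamma\in G(F)$, put ${}^\gamma V=\{f(\gamma^{-1}\,\cdot\,):f\in V\}$. If $V$ is full for $(L,R)$, then ${}^\gamma V$ is full for $(\gamma L\gamma^{-1},\gamma R\gamma^{-1})$. Moreover, if $\gamma$ normalizes $A$ and the elements of $V$ are left $\gamma$-invariant, then
\begin{equation}\label{E:conj}
 V^{A,\gamma\eta}={}^\gamma(V^{A,\eta}).
\end{equation}

\begin{Lem}\label{L:full}
The space $V$ is full for $(L,R)$ as soon as $\Sigma_U(V)$ contains every element of $\fu^*$ which is unobstructed in $L$.
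\end{Lem}

\begin{proof}
We use the same extension argument as \cite[\S3]{LP}. Let $\xi\in\fn^*$ be unobstructed. After conjugating by $R(F)$, we may assume that $N\subset U$. If $\fu_P\subset\fu$, then, on taking orthogonals for the Killing form, we see that $P$ contains the Borel subgroup normalizing $U$. So there are only finitely many such $P$. For each proper one, the extensions of $\xi$ to $\fu$ which vanish on $\fu_P$ form a proper, possibly empty, affine subspace of the space of all extensions. As $F$ is infinite, $\xi$ has an unobstructed extension, and Lemma \ref{L:restrict} applies.
\end{proof}

\section{\bf The Mirabolic Subgroup}\label{S:mirabolic}

The following result settles the case of $\GL_n$. We shall also apply it to Levi subgroups of classical groups.

\begin{Prop}\label{P:mirabolic}
Suppose that $\GL(E)\subset G$, and let $R\subset\GL(E)$ be the stabilizer of a non-zero vector of $E$ or of $E^*$. Let $V$ be an $R$-automorphic function space such that $V^{U,\eta}\ne0$ for some maximal unipotent subgroup $U\subset R$ and some generic character $\eta$. Then $V$ is full for $(\GL(E),R)$.
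\end{Prop}

\begin{proof}
Since $\GL(E)\cong\GL(E^*)$, we may assume that $R$ fixes a vector $e_1\in E$. We argue by induction on $r=\dim E$, the case $r=1$ being trivial. Choose a basis $e_1,\dots,e_r$ in which $U$ is upper triangular and $\eta(X)=\sum_i X_{i,i+1}$. Put $E'=\langle e_2,\dots,e_r\rangle$, so that
\[
 U=U'\ltimes A,\qquad U'\subset\GL(E'),\qquad \fa=\Hom(E',Fe_1).
\]
The characters of $\fa$ are the forms $\eta_v$, for $v\in E'$, defined by $Xv=\eta_v(X)e_1$. By induction, $V^{A,\eta_{e_2}}$ is full for $\GL(E')$ and the stabilizer of $e_2$. By (\ref{E:conj}), the same holds with any $v\neq0$ in place of $e_2$.

Let $\xi\in\fu^*$ be unobstructed, and write $\xi|_\fa=\eta_v$. Then $v\neq0$, because $A$ is the unipotent radical of a proper parabolic subgroup. Let $U'_v$ be the stabilizer of $v$ in $U'$. By Lemmas \ref{L:stages} and \ref{L:full}, it suffices to show that $\xi|_{\fu'_v}$ is unobstructed in $\GL(E')$.

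If not, there is a subspace $0\ne Y\subsetneq E'$ such that $\Hom(E'/Y,Y)$ lies in $\fu'_v$ and is killed by $\xi$. The first condition forces $v\in Y$. But then $\xi$ also kills
\[
 \Hom(E'/Y,Y)\oplus\Hom(E'/Y,Fe_1)\subset\fu,
\]
which is the nilradical of the stabilizer of $Fe_1+Y$. This is a contradiction.
\end{proof}

\section{\bf Functions with a Non-zero Constant Term}\label{S:constant}

Let $H$ be a quasi-split semisimple group with Borel subgroup $B=TU$. Let $\cH$ be either $H(\A)$ or, when $H$ is symplectic, its metaplectic double cover. In the latter case, all functions and characters are understood to be genuine. The main result of this section is the following.

\begin{Prop}\label{P:constant}
Let $V$ be a function space consisting of rapidly decreasing functions on $H(F)\backslash\cH$. If $V^{U,0}\neq0$, then $\Sigma_N(V)=\fn^*$ for every unipotent subgroup $N\subset H$.
\end{Prop}

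The idea is that the closure of $V$ in $L^2$ contains wave packets of Borel Eisenstein series with arbitrarily small spectral support, and that these series have all unipotent periods.

We first recall the facts that we need. The inverse image $\cT$ of $T(\A)$ in $\cH$ is abelian, and has the usual decomposition $\cT=\cT^1\times A_T$. Let $\fa_T$ be the real Lie algebra of $A_T$, let $\cW$ be the Weyl group of $H$ over $F$, and fix an open chamber $C\subset i\fa_T^*$. Let $X$ be the countable set of characters of $T(F)\backslash\cT^1$. For $\mu\in X$ and $\lambda\in\fa_{T,\C}^*$, we have a character $\mu_\lambda$ of $\cT$ and the normalized induced representation $I(\mu_\lambda)$. We realize the latter on a space of functions on a good maximal compact subgroup $\bK$, independently of $\lambda$. The following results of Langlands are proved in \cite[Chapters II, IV and VI]{MW}, where finite central covers are included.

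\begin{enumerate}[(E1)]
\item For $\bK$-finite $\phi\in I(\mu_\lambda)$, the Eisenstein series $\cE(\phi,\lambda)$ converges absolutely when $\operatorname{Re}\lambda$ is sufficiently positive. It extends meromorphically and is holomorphic on $i\fa_T^*$. Away from its singularities it has moderate growth, locally uniformly in $\lambda$.
\vskip 5pt
\item One has $L^2(H(F)\backslash\cH)=L_B\oplus L'$, where integration of Eisenstein series gives a unitary isomorphism
\[
 \widehat{\bigoplus}_{\mu\in X}\int_C^\oplus I(\mu_\lambda)\,d\lambda\ \cong\ L_B .
\]
The components $f_{\mu,\lambda}$ of a rapidly decreasing function $f$ are given by $\langle f_{\mu,\lambda},\phi\rangle=\int f\,\overline{\cE(\phi,\lambda)}$. The space $L'$ is a countable sum of direct integrals of representations induced from unitary twists of discrete automorphic representations of Levi subgroups $L\supsetneq T$. The twists run over subsets of the proper subspaces $i\fa_L^*\subset i\fa_T^*$.
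\end{enumerate}
\vskip 5pt

Fix $\xi\in\fu^*$ and a polarization $\fm$ of $\xi$.

\begin{Lem}\label{L:Eisenstein}
For each $\mu\in X$, there is a $\bK$-finite $\phi$ such that $\cE(\phi,\lambda)^{M,\xi}(1)$ is not identically zero in $\lambda$.
\end{Lem}

\begin{proof}
As in the local case \cite[\S1]{LP}, we use sections supported on the open Bruhat cell. Fix $\lambda$ in the region of absolute convergence. The period is then continuous in $\phi$ for the supremum norm on $\bK$, so it suffices to find a continuous section with non-zero period.

Let $w\in H(F)$ represent the longest element of $\cW$. Let $S$ be a finite set of places, containing the archimedean ones, outside of which all the data are unramified. Let $\phi^S=\otimes_{v\notin S}\phi_v$ be the normalized spherical section. For $h\in C_c(U(F_S))$, let $\phi$ be the product of $\phi^S$ with the section at $S$ which is supported on the open cell and takes the value $h(u)$ at $wu$. On $U(\A)$, only the cosets $B(F)w\delta$ with $\delta\in U(F)$ contribute to the Eisenstein series. Hence
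\begin{equation}\label{E:measure}
 \cE(\phi,\lambda)^{M,\xi}(1)=\sum_{\delta\in U(F)/M(F)}c_\delta\int_{M(F_S)}h(\delta m)\,\overline{\psi_\xi(m)}\,dm,
\end{equation}
where
\[
 c_\delta=\int_{M(\A^S)}\phi^S(w\delta m)\,\overline{\psi_\xi(m)}\,dm .
\]
These expressions still converge when all integrands are replaced by their absolute values.

The number $c_1$ is a product of local integrals $c_{1,v}$, whose integrands equal $1$ on the group $M(\mathcal O_v)$ of volume $1$. Thus $|c_{1,v}-1|\le d_v-1$, where $d_v=\int|\phi_v(wm)|\,dm$. Since $\prod_v d_v<\infty$, we may enlarge $S$ so that $c_1\neq0$.

The right hand side of (\ref{E:measure}) is the integral of $h$ against a Radon measure on $U(F_S)$. The cosets $\delta M(F_S)$ are pairwise disjoint, so the restriction of this measure to $M(F_S)$ is $c_1\overline{\psi_\xi}\,dm\neq0$. Therefore (\ref{E:measure}) is non-zero for some $h$.
\end{proof}

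\begin{Lem}\label{L:injective}
For almost all $\lambda\in C$, the map
\[
 (\phi_\mu)_\mu\longmapsto\sum_\mu\cE(\phi_\mu,\lambda)^{M,\xi}
\]
is injective on the $\bK$-finite vectors of the algebraic direct sum $\bigoplus_{\mu\in X}I(\mu_\lambda)$.
\end{Lem}

\begin{proof}
Let $\chi$ and $\chi'$ be unitary characters of the local torus at a place $v$. The dimension of $\Hom(I(\chi),I(\chi'))$ is at most the number of elements $w$ of the Weyl group over $F_v$ with $w\chi=\chi'$. This is Bruhat's theorem \cite{B} at archimedean places. At finite places it follows from the geometric lemma \cite{BZ} (see \cite{BJ} for covers).

No $w\ne1$ fixes $\fa_T^*$ pointwise, since $\fa_T^*$ contains the sum of the positive roots. So for $\lambda$ outside a null set, we have $w\mu_{\lambda,v}\neq\mu'_{\lambda,v}$ for all $v$, all $w\neq1$ and all $\mu,\mu'\in X$. The unitary representations $I(\mu_\lambda)$ are then irreducible and pairwise inequivalent. The kernel of our map is a submodule, and is thus a sum of some of them. By Lemma \ref{L:Eisenstein} and analyticity, it contains none of them for almost all $\lambda$.
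\end{proof}
\vskip 5pt

To separate the parameters $\lambda$, we use the familiar device of decomposing by infinitesimal characters.

\begin{Lem}\label{L:separate}
Fix $\mu_0\in X$, and let $\nu=d\mu_0$ be the differential of its archimedean component. There is a Borel subset $C^0\subset C$ of full measure with the following property. For each Borel set $D\subset C^0$, the orthogonal projection $p_D$ onto
\[
 \widehat{\bigoplus}_{d\mu=\nu}\int_D^\oplus I(\mu_\lambda)\,d\lambda
\]
preserves every closed $\cH$-invariant subspace of $L^2(H(F)\backslash\cH)$.
\end{Lem}

\begin{proof}
Let $\ft=\ft^1\oplus\fa_T$ be the real Lie algebra of $T(F\otimes_\Q\R)$. Infinitesimal characters are the points of $\ft_\C^*/\cW_\C$, where $\cW_\C$ is the complex Weyl group, and that of $I(\mu_\lambda)$ is represented by $d\mu+\lambda$. A Borel set of infinitesimal characters defines a central projection in any unitary representation of the archimedean component of $\cH$. Such a projection preserves all closed invariant subspaces. We shall choose $C^0$ so that $p_D$ is the projection defined by the image of $\nu+D$.

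Consider the following countable family of real affine subspaces of $\ft_\C^*$. It consists of the $\cW_\C$-translates of the spaces $d\mu+i\fa_T^*$, and of the spaces $\Lambda+i\fa_L^*$ which by (E2) contain the infinitesimal characters of $L'$. Remove from $C$ those $\lambda$ for which $\nu+\lambda$ lies in a member of the family not containing $\nu+i\fa_T^*$. Let $C^0$ be what remains. For dimension reasons, the projection defined by $\nu+D$ kills $L'$.

Now suppose that $\nu+\lambda=w(d\mu+\lambda')$, with $\lambda\in C^0$, $\lambda'\in C$ and $w\in\cW_\C$. Then $w(d\mu+i\fa_T^*)=\nu+i\fa_T^*$, so $w$ preserves $\fa_T^*$ and permutes its chambers. Since $H$ is quasi-split, each of these chambers lies in an open chamber for $\cW_\C$. As $\cW$ permutes them transitively, it follows that $w\in\cW$. In particular, $w$ respects the decomposition of $\ft$, and so $\lambda=w\lambda'$. Hence $w=1$, $\lambda'=\lambda$ and $d\mu=\nu$, as required.
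\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{P:constant}}]
By conjugation and Lemma \ref{L:restrict}, we may take $N=U$. Suppose that $\xi\notin\Sigma_U(V)$, so that $V^{M,\xi}=0$. Let $\mathcal V$ be the space of all $f\in L^2(H(F)\backslash\cH)$ with $f^{M,\xi}=0$ almost everywhere. It is invariant, and it is closed because $[M]$ is compact. By projecting an element of $V$ to a suitable $\bK$-type, we find a continuous, rapidly decreasing, $\bK$-finite $f\in\mathcal V$ with $f^{U,0}\neq0$.

Fix $\mu_0\in X$, and let $\nu$ and $C^0$ be as in Lemma \ref{L:separate}. Only finitely many $I(\mu_\lambda)$ with $d\mu=\nu$ contain the $\bK$-type of $f$, and they do so with finite multiplicity. Thus, for bounded $D\subset C^0$, the function
\[
 p_Df=\int_D\ \sum_{d\mu=\nu}\cE(f_{\mu,\lambda},\lambda)\,d\lambda
\]
is continuous. It lies in $\mathcal V$, so its $(M,\xi)$-period vanishes at every $g\in\cH$. Letting $D$ vary, and letting $g$ run over a countable dense set, we find that
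\[
 \sum_{d\mu=\nu}\cE(f_{\mu,\lambda},\lambda)^{M,\xi}=0\qquad\text{for almost all }\lambda\in C.
\]
By Lemma \ref{L:injective}, $f_{\mu_0,\lambda}=0$ for almost all $\lambda$.

It follows from (E1) and (E2) that $\int\overline f\,\cE(\phi,\lambda)$ vanishes on $C$, and hence identically in $\lambda$, for each $\bK$-finite $\phi\in I(\mu_{0,\lambda})$. In the region of convergence this integral unfolds, and we obtain
\[
 \int_{T(F)U(\A)\backslash\cH}\overline{f^{U,0}(g)}\,\phi_\lambda(g)\,dg=0,
\]
where $\phi_\lambda$ is the section defined by $\phi$ and the integral converges absolutely. Here $\mu_0$, $\phi$ and $\operatorname{Im}\lambda$ are arbitrary. Uniqueness of the Fourier transform on $T(F)\backslash\cT$ now gives $f^{U,0}=0$, a contradiction.
\end{proof}

\section{\bf From Whittaker Coefficients to Unipotent Periods}\label{S:classical}

Let $W$ be a space with a non-degenerate split form $\langle\ ,\ \rangle$, which is either symmetric ($\epsilon=1$) or alternating ($\epsilon=-1$), and has Witt index $n\ge2$. Write $W$ as the orthogonal sum of hyperbolic planes with isotropic bases $e_i,e_{-i}$, where $\langle e_i,e_{-i}\rangle=1$ for $1\le i\le n$, together with an anisotropic line $Fe_0$ if $\dim W$ is odd. In this section, $G=\SO(W)$ or $\Sp(W)$.

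For $x,y\in W$, define $x\cdot y\in\fg$ by
\[
 (x\cdot y)(z)=\langle y,z\rangle x-\epsilon\langle x,z\rangle y .
\]
The stabilizer of a totally isotropic subspace $Y$ has nilradical $Y\cdot Y^\perp$. Let $W_k$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm k}$, and let $G_k=\SO(W_k)$ or $\Sp(W_k)$. We define unipotent subgroups by
\[
 \fa_k=e_k\cdot(Fe_k+W_k),\qquad N_k=A_1\cdots A_k,\qquad U_k=A_{k+1}\cdots A_n .
\]
Then $U_k$ is a maximal unipotent subgroup of $G_k$. It is contained in the stabilizer
\[
 R_k=G_{k+1}\ltimes A_{k+1}
\]
of $e_{k+1}$ in $G_k$.

For $v\in W_k$, let $\alpha_{k,v}$ be the character of $\fa_k$ given by
\[
 \alpha_{k,v}(e_k\cdot w)=\langle v,w\rangle\qquad(w\in Fe_k+W_k).
\]
In the orthogonal case these are all the elements of $\fa_k^*$. In the symplectic case, $A_k$ is a Heisenberg group whose centre has Lie algebra $F\,e_k\cdot e_k$. For $a\in F^\times$ we then define $\alpha_{k,a}\in\fa_k^*$ by
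\[
 \alpha_{k,a}(e_k\cdot e_k)=a,\qquad \alpha_{k,a}(e_k\cdot W_k)=0 .
\]
For $0\le k\le n-1$, let $\sigma_k$ be the character of $\fn_k$ which equals $\alpha_{i,e_{i+1}}$ on $\fa_i$ for each $i\le k$. It is fixed by $R_k$. So if $V$ is a $G$-automorphic function space, then
\[
 V_k:=V^{N_k,\sigma_k}
\]
is $R_k$-automorphic.

By a \emph{datum} $(r,t)$ we mean
\begin{enumerate}[$\bullet$]
\item in the symplectic case, $r=n$ and an element $t\in F^\times$;
\item in the orthogonal case, $r\in\{n-1,n\}$ and an anisotropic vector $t\in W_r$.
\end{enumerate}
For a datum $(r,t)$ and $1\le k\le r$, define $\xi_{k,t}\in\fn_r^*$ by
\[
 \xi_{k,t}=\begin{cases}
 \sigma_{k-1}&\text{on }\fn_{k-1};\\
 \alpha_{k,t}&\text{on }\fa_k;\\
 0&\text{on }\fa_{k+1}+\dots+\fa_r .
 \end{cases}
\]
The form $\xi_{r,t}$ is a character of $\fn_r$. Except when $\dim W$ is odd and $r=n-1$, the group $N_r$ is maximal unipotent and this character is generic. We can now state the result from which the Main Theorem will be deduced.

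\begin{Thm}\label{T:classical}
Let $V$ be a function space consisting of rapidly decreasing functions on $[G]$. Suppose that $V^{N_r,\xi_{r,t}}\neq0$ for every datum $(r,t)$. Then $V$ is full for $(G,G)$.
\end{Thm}

The proof occupies the rest of the section.
\vskip 10pt

\noindent\underline{\textbf{Shortening the character}}\\

The first step is akin to the tower property of \cite{GRS}, which relates the constant terms of a Bessel or Fourier--Jacobi coefficient to deeper coefficients.

\begin{Prop}\label{P:shorten}
Let $(r,t)$ be a datum. If $\xi_{r,t}\in\Sigma_{N_r}(V)$, then $\xi_{k,t}\in\Sigma_{N_r}(V)$ for all $1\le k\le r$.
\end{Prop}

\begin{proof}
Let $E=Fe_1+\dots+Fe_r$, with dual basis $\ell_1,\dots,\ell_r$, and embed $\GL(E)$ in $G$ in the usual way. Then $N_r=Z\ltimes Q$, where $\fq=E\cdot E^\perp$ and $Z\subset\GL(E)$ is the upper triangular unipotent group. The algebra $\fz$ has the basis $X_{ij}=e_i\cdot e_{-j}$, with $i<j\le r$. For $\ell\in E^*$, define a character $\omega_\ell$ of $\fq$ by
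\[
 \omega_\ell(x\cdot y)=\begin{cases}
 t\,\ell(x)\ell(y)&\text{in the symplectic case;}\\
 \ell(x)\langle t,y\rangle&\text{in the orthogonal case,}
 \end{cases}
\]
for $x\in E$ and $y\in E^\perp$. The map $\ell\mapsto\omega_\ell$ is $\GL(E)$-equivariant. From the definitions, $\xi_{k,t}|_\fq=\omega_{\ell_k}$ and
\[
 \xi_{k,t}(X_{ij})=\begin{cases}1&\text{if }j=i+1\le k;\\ 0&\text{otherwise.}\end{cases}
\]

Let $R(\ell)$ be the stabilizer of $\ell$ in $\GL(E)$. The hypothesis says that the $R(\ell_r)$-automorphic space $V^{Q,\omega_{\ell_r}}$ has a non-zero period against a generic character of $Z$. By Proposition \ref{P:mirabolic} and (\ref{E:conj}), the space $V^{Q,\omega_{\ell}}$ is full for $(\GL(E),R(\ell))$ for every $\ell\neq0$.

The stabilizer of $\omega_{\ell_k}$ in $Z$ is $Z_k=Z\cap R(\ell_k)$. By Lemma \ref{L:stages}, it remains to see that $\xi_{k,t}|_{\fz_k}$ is unobstructed in $\GL(E)$. Suppose that $\Hom(E/Y,Y)\subset\fz_k$, with $0\neq Y\subsetneq E$. Containment in $\fz$ gives $Y=Fe_1+\dots+Fe_j$ for some $j$. Since $Z_k$ fixes $\ell_k$, we also have $\ell_k(Y)=0$, so that $j<k$. Then $\Hom(E/Y,Y)$ contains $X_{j,j+1}$, on which $\xi_{k,t}$ does not vanish.
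\end{proof}
\vskip 10pt

\noindent\underline{\textbf{Bessel and Fourier--Jacobi coefficients}}\\

\begin{Prop}\label{P:anisotropic}
Let $V$ consist of rapidly decreasing functions on $[G]$. Let $(r,t)$ be a datum, with $r=n-1$ in the orthogonal case, and suppose that $\xi_{k,t}\in\Sigma_{N_r}(V)$ for some $k\le r$. Then $\Sigma_{U_{k-1}}(V_{k-1})$ contains every $\xi\in\fu_{k-1}^*$ such that
\[
 \begin{cases}
 \xi(e_k\cdot e_k)=t&\text{in the symplectic case;}\\
 \xi|_{\fa_k}=\alpha_{k,v}\text{ with }v\in G_k(F)\,t&\text{in the orthogonal case.}
 \end{cases}
\]
\end{Prop}

\begin{proof}
Let $H=G_k$ in the symplectic case, and let $H=\SO(t^\perp\cap W_k)$ be the stabilizer of $t$ in $G_k$ in the orthogonal case. The stabilizer in $H$ of the flag defined by $e_{k+1},\dots,e_r$ is a parabolic subgroup. Its Levi factor is a torus, since $\dim(t^\perp\cap W_r)\le2$ in the orthogonal case. It is therefore a Borel subgroup, and its unipotent radical is $U_H=H\cap N_r$. If $k<r$, the group $H$ is semisimple.

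We first check that, for $k<r$ and $f\in V$, the function $h\mapsto f(uh)$ decreases rapidly on a Siegel set of $H(\A)$, uniformly in $u\in N_k(\A)$. Fix an adelic height on the exterior algebra of $W$. For $g\in G(\A)$, let $m(g)$ be the minimum of $\|g^{-1}x\|$ over all non-zero rational vectors $x$ in this algebra. The function $m$ is left $G(F)$-invariant, and is bounded below by a constant times a negative power of $\|g\|$. Hence $f(g)=O(m(g)^b)$ for all $b>0$. The vector $x=e_1\wedge\dots\wedge e_{k+1}$ is fixed by $N_k(\A)$, and $e_{k+1}$ is a highest weight vector in the standard representation of $H$. So, on the Siegel set,
\[
 m(uh)\le\|h^{-1}x\|\ll\|h^{-1}e_{k+1}\|\ll\|h\|^{-c}
\]
for some $c>0$. This proves the claim.
\vskip 5pt

\noindent{\bf Case 1:} $W$ is orthogonal. The space $V'=V_{k-1}^{A_k,\alpha_{k,t}}$ is $H$-automorphic. Lemma \ref{L:stages}, applied to the normal subgroup $N_k$ of $N_r$, turns the hypothesis into
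\[
 (V')^{U_H,0}\neq0 .
\]
It follows that $\Sigma_N(V')=\fn^*$ for every unipotent $N\subset H$. Indeed, if $k=r$, then $H$ is a torus and $N$ is trivial. If $k<r$, we apply Proposition \ref{P:constant} to the restriction of $V'$ to $H(\A)$.

By (\ref{E:conj}), the same conclusion holds when $t$ is replaced by $v\in G_k(F)\,t$ and $H$ by the stabilizer of $v$. Now apply Lemma \ref{L:stages} to $U_{k-1}=U_k\ltimes A_k$.
\vskip 5pt

\noindent{\bf Case 2:} $W$ is symplectic. By Lemma \ref{L:stages}, applied to the normal subgroup $N_{k-1}$, the hypothesis reads
\begin{equation}\label{E:hyp}
 \xi_{k,t}|_{\fu_{k-1}}\in\Sigma_{U_{k-1}}(V_{k-1}).
\end{equation}
If $k=n$ this is the assertion, so let $k<n$. Write $\alpha=\alpha_{k,t}$. After conjugating $\xi$ by the Heisenberg group $A_k(F)$, we may assume that $\xi|_{\fa_k}=\alpha$. Then $\fu_k$ and $\fa_k$ are orthogonal for $B_\xi$. The subalgebra
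\[
 \fa^+=e_k\cdot(Fe_k+\dots+Fe_n)
\]
is a polarization of $\alpha$ and is normalized by $U_k$. Hence, if $\fm$ is a polarization of $\xi|_{\fu_k}$, then $\fm+\fa^+$ is a polarization of $\xi$.

Let $\cH$ be the metaplectic cover of $H(\A)$. We realize the Weil representation $\omega$ of $\cH\ltimes A_k(\A)$ on the Schwartz vectors $\Phi$ of $\Ind_{A^+(\A)}^{A_k(\A)}\psi_\alpha$. In this model, $u\in U_k(\A)$ acts by $(\omega(u)\Phi)(x)=\Phi(u^{-1}xu)$. The theta series
\[
 \Theta_\Phi(xh)=\sum_{\gamma\in A^+(F)\backslash A_k(F)}(\omega(h)\Phi)(\gamma x)
\]
is left $R_{k-1}(F)$-invariant and of moderate growth \cite{W}. For $f\in V_{k-1}$, form the Fourier--Jacobi coefficient
\[
 f_\Phi(h)=\int_{[A_k]}f(xh)\,\overline{\Theta_\Phi(xh)}\,dx
 =\int_{A^+(\A)\backslash A_k(\A)}f^{A^+,\alpha}(xh)\,\overline{(\omega(h)\Phi)(x)}\,dx .
\]
These functions span a function space $V'$ of genuine rapidly decreasing functions on $H(F)\backslash\cH$. Let $M\subset U_k$ be any subgroup and $\eta$ a character of $\fm$. The substitution $x\mapsto mxm^{-1}$ gives
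\[
 (f_\Phi)^{M,\eta}(1)=\int_{A^+(\A)\backslash A_k(\A)}f^{MA^+,\eta+\alpha}(x)\,\overline{\Phi(x)}\,dx .
\]
Since $f$ and $\Phi$ are arbitrary, we deduce that
\begin{equation}\label{E:FJ}
 (V')^{M,\eta}\neq0\iff V_{k-1}^{MA^+,\eta+\alpha}\neq0 .
\end{equation}

Take first $M=U_k$ and $\eta=0$. The right hand side of (\ref{E:FJ}) holds by (\ref{E:hyp}) and Lemma \ref{L:polar}, so $(V')^{U_k,0}\neq0$. By Proposition \ref{P:constant}, we get $\Sigma_{U_k}(V')=\fu_k^*$. Now take for $\fm$ a polarization of $\xi|_{\fu_k}$, and let $\eta=\xi|_\fm$. This time the left hand side of (\ref{E:FJ}) holds, and the right hand side says that $\xi\in\Sigma_{U_{k-1}}(V_{k-1})$.
\end{proof}
\vskip 10pt

\noindent\underline{\textbf{The induction}}\\

\begin{proof}[{\bf Proof of Theorem \ref{T:classical}}]
Put $k_0=n-2$ if $W$ is orthogonal of even dimension, and $k_0=n-1$ otherwise. We show, by descending induction on $k\le k_0$, that $V_k$ is full for $(G_k,R_k)$. By Lemma \ref{L:full}, the case $k=0$ gives the theorem, and at each step we need only show that an unobstructed $\xi\in\fu_k^*$ lies in $\Sigma_{U_k}(V_k)$. Write $e=e_{k+1}$.

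If $k=k_0$, then $G_k$ is $\Sp_2$, $\SO_3$ or $\SO_4$, and $U_k=A_{k+1}$ is the product of the simple root groups. So $\xi$ is a generic character, that is, $\xi=\alpha_{k+1,t}$ for a datum $(k+1,t)$. The assertion is then part of the hypothesis.

Let $k<k_0$. Suppose first that $W$ is symplectic and $\xi(e\cdot e)\neq0$, or that $W$ is orthogonal and $\xi|_{\fa_{k+1}}=\alpha_{k+1,v}$ with $v$ anisotropic. In the latter case, $v$ is $G_{k+1}(F)$-conjugate to a vector of $W_{n-1}$ by Witt's theorem, because $W_{n-1}$ contains a hyperbolic plane. In either case, Propositions \ref{P:shorten} and \ref{P:anisotropic} show that $\xi\in\Sigma_{U_k}(V_k)$.

In the remaining case, $\xi|_{\fa_{k+1}}=\alpha_{k+1,v}$ with $v\in W_{k+1}$ isotropic. Since $\xi$ is unobstructed, $v\neq0$, and so $v$ is $G_{k+1}(F)$-conjugate to $e_{k+2}$. We have
\[
 V_{k+1}=V_k^{A_{k+1},\,\alpha_{k+1,e_{k+2}}}.
\]
By the induction hypothesis and (\ref{E:conj}), the space $V_k^{A_{k+1},\alpha_{k+1,v}}$ is therefore full for $G_{k+1}$ and the stabilizer of $v$. Let $U_v$ be the stabilizer of $v$ in $U_{k+1}$. By Lemma \ref{L:stages}, it suffices to show that $\xi|_{\fu_v}$ is unobstructed in $G_{k+1}$.

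If not, there is a totally isotropic subspace $0\neq Y\subset W_{k+1}$ such that $Y\cdot Y^\perp$ lies in $\fu_v$ and is killed by $\xi$. Here $Y^\perp$ is taken in $W_{k+1}$. The vectors of $W_{k+1}$ annihilated by $Y\cdot Y^\perp$ are exactly those of $Y$. Hence $v\in Y$, and $\xi$ vanishes on $e\cdot(Fe+Y^\perp)$. Thus $\xi$ vanishes on
\[
 Y\cdot Y^\perp\ \oplus\ e\cdot(Fe+Y^\perp)\subset\fu_k,
\]
which is the nilradical of the stabilizer of $Fe+Y$ in $G_k$. This contradicts the choice of $\xi$.
\end{proof}

\section{\bf Proof of the Main Theorem}\label{S:main}

We return to the notation of the introduction, and take the four assertions in order.

\begin{enumerate}[(i)]
\item We claim that $\pi$ is full for $(G,G)$. For $\GL_n$, this follows from Proposition \ref{P:mirabolic} and Lemma \ref{L:full}. For $\GSp_{2n}$ and $\GSO_{2n}$, the rational points of the diagonal torus act transitively on the generic characters of $\fu$. So $\pi^{U,\eta}\ne0$ for all of them. The restrictions of the forms in $\pi$ to $\Sp_{2n}(\A)$ or $\SO_{2n}(\A)$ then satisfy the hypotheses of Theorem \ref{T:classical}. This proves the claim, because $G$ and its derived group have the same unipotent subgroups and the same groups $U_P$.

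By Lemma \ref{L:polar}, we get $\pi^{N,\eta}\neq0$ for every unobstructed character $\eta$. The converse follows from cuspidality.
\vskip 5pt

\item For $P\supset U$, the normal subgroup $U_P(\A)$ acts trivially on $\tau_\xi$ if and only if $\xi|_{\fu_P}=0$. If this happens for some proper $P$, then $\tau_\xi$ is orthogonal to all cusp forms. Otherwise $\xi$ is unobstructed, and $\xi\in\Sigma_U(\pi)$ by the claim above.
\vskip 5pt

\item We recall the definition, following \cite{GGS1}. Let $\fg'$ be the derived algebra of $\fg$, with Killing form $\kappa$, and let $y\in\fg'$ be nilpotent. An $\mathfrak{sl}_2$-triple gives a grading $\fg'=\bigoplus_i\fg'_i$ with $y\in\fg'_{-2}$. Choose a Lagrangian subspace $\mathfrak l\subset\fg'_1$ for the form $\kappa(y,[\ ,\ ])$. The Fourier coefficient attached to $y$ is the period for
\[
 \fn=\mathfrak l+\fg'_{\ge2},\qquad\eta=\kappa(y,\cdot\,)|_\fn .
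\]
Suppose that $\fu_P\subset\ker\eta$. The orthogonal of $\fu_P$ in $\fg'$ is $\mathfrak p\cap\fg'$, and it contains both $y$ and $\fg'_{\ge0}$. By the representation theory of $\mathfrak{sl}_2$, these generate $\fg'$. So $P=G$. Thus $\eta$ is unobstructed, and (i) applies.
\vskip 5pt

\item Let $N$ be the unipotent radical of the Siegel parabolic. If $U_P\subset N$, then $P$ contains the Siegel parabolic, which is maximal. So the only obstructed character of $\fn$ is $0$.
\end{enumerate}
\vskip 5pt

This proves the Main Theorem.\\

A cuspidal representation of $\Sp_{2n}(\A)$ may be generic for some characters and not for others. Our argument also gives information in that case. In the notation of Section \ref{S:classical}, let $E=Fe_1+\dots+Fe_n$ and $\fq=E\cdot E$. A character $\eta$ of $\fq$ is the same thing as a quadratic form $x\mapsto\eta(x\cdot x)$ on $E$.

\begin{Cor}
Let $\pi$ be a cuspidal representation of $\Sp_{2n}(\A)$ which is generic for the character $\xi_{n,a}$, where $a\in F^\times$. Then $\pi^{Q,\eta}\neq0$ for every quadratic form $\eta$ on $E$ which represents $a$.
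\end{Cor}

\begin{proof}
After conjugating by $\GL(E)(F)$, we may assume that $\eta(e_1\cdot e_1)=a$. By Propositions \ref{P:shorten} and \ref{P:anisotropic} with $k=1$, every extension of $\eta$ to $\fu_0$ lies in $\Sigma_{U_0}(\pi)$. Now use Lemma \ref{L:restrict}.
\end{proof}

\section{\bf Odd Orthogonal Groups}\label{S:odd}

Finally, let $G=\SO_{2n+1}$ be split, with $n\geq2$, and keep the notation of Section \ref{S:classical}. For an anisotropic vector $t$ in the ternary space $W_{n-1}$, the group $H_t=\SO(t^\perp\cap W_{n-1})$ is the norm one torus of a quadratic \'etale algebra $K$. Every $K$ occurs in this way. The algebra $K$ determines the square class of $\langle t,t\rangle$, and hence determines the pair $(N_{n-1},\xi_{n-1,t})$ up to $G(F)$-conjugacy.

When $K$ is a field, we say that $\pi$ \emph{has a Bessel period for $K$} if
\[
 \int_{[H_t]}f^{N_{n-1},\,\xi_{n-1,t}}(h)\,\chi(h)\,dh\neq0
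\]
for some $f\in\pi$ and some character $\chi$ of the compact group $[H_t]$. By Fourier analysis on $[H_t]$, this just means that $\pi^{N_{n-1},\xi_{n-1,t}}\neq0$.

\begin{Thm}\label{T:odd}
For a globally generic cuspidal representation $\pi$ of $\SO_{2n+1}(\A)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\pi^{N,\eta}\neq0$ for every unipotent subgroup $N$ and every unobstructed character $\eta$ of $\fn$;
\item $\pi$ has a Bessel period for every quadratic field extension $K/F$.
\end{enumerate}
\end{Thm}

\begin{proof}
The maximal parabolic subgroups whose unipotent radical lies in $N_{n-1}$ are the stabilizers of $Fe_1+\dots+Fe_j$ for $j\le n-1$. The $j$-th nilradical contains $\fa_j$, on which $\xi_{n-1,t}$ is non-zero. So $\xi_{n-1,t}$ is unobstructed, and (a) implies (b).

Conversely, assume (b). We check the hypothesis of Theorem \ref{T:classical} for each datum $(r,t)$. For $r=n$, it holds because $G$ is adjoint, so that all generic characters are conjugate. For $r=n-1$ and $K$ a field, it is (b). For $r=n-1$ and $K=F\times F$, we may assume that $t\in Fe_0=W_n$. Then Proposition \ref{P:shorten}, applied to the datum $(n,t)$ with $k=n-1$, and Lemma \ref{L:restrict} give the required non-vanishing.
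\end{proof}

\begin{Rmk}
For $n=2$, both conditions hold by the Main Theorem, since $\SO_5\cong\PGSp_4$. We do not know whether they hold for all $n$. The Gan--Gross--Prasad conjecture \cite{GGP} ties the Bessel period against $\chi$ to the central value $L(1/2,\pi\times\chi)$; see \cite{JZ1} for the implication from the period to the $L$-value. Thus (b) asks for a non-vanishing anticyclotomic twist over each given $K$. The corresponding problem for unitary groups is studied by Jiang and Zhang in \cite{JZ2}. Theorem \ref{T:odd} shows that this is the only obstacle to the analogue of part (i) of the Main Theorem for $\SO_{2n+1}$.
\end{Rmk}

\end{document}
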